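# Exact bound states of the $D$-dimensional Schrödinger equation for the Woods–Saxon potential: uniform error bounds and the order of levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $D$-dimensional Schrödinger equation with the Woods–Saxon potential is solved for every angular momentum, with the centrifugal term kept exact. The levels are the roots of a phase-integral condition whose correction term is given by a convergent expansion. At order $N$ the error in the radial quantum number is at most $7/(2^N N!)$, for all values of $V_0$, $R_0$, $a$, $D$, $l$ and $n$. The wave functions are obtained at the same rate. A single integral isolates each level and gives the number of levels in each partial wave with an error smaller than one. We also prove the shell-model order $E_{n,l+1}<E_{n+1,l}$ for all $n$ and $l$ when $D\ge3$, $R_0\ge4a$ and $V_0\le 9\hbar^2/(8\mu a^2)$, a range that contains the usual nuclear parameters.

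## I. Introduction

The Woods–Saxon potential [1] is the standard model of the nuclear mean field. Its radial equation is hypergeometric when the centrifugal term vanishes [2]. For other angular momenta, analytical work has mostly relied on the Pekeris approximation [3], which replaces $1/r^2$ by a quadratic polynomial in the potential [4, 5].

Badalov [6] fitted this polynomial at the minimum of the effective potential. He obtained an energy formula in $D$ dimensions, with conditions for the spectrum to be finite. Bayrak and Aciksoz [7] had pointed out that polynomial solutions of this kind mishandle the boundary conditions. They derived a corrected transcendental equation, still within the Pekeris approximation. None of these formulas comes with an error bound.

General methods supply part of what is missing:

- Volterra series for the Jost function converge, but the number of terms needed grows with the size of the well.
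- Rigorous Bohr–Sommerfeld rules [8, 9] are asymptotic, with constants that depend on the potential. Uniform enclosures are known for the hard-wall case of Bessel functions [10].
- The two-sided semiclassical limits of Brau and Calogero on the number of levels [11] contain a logarithmic correction. They removed it from the lower limit for a class of potentials, but from the upper limit only for a severely restricted class [12].
- The theorem of Baumgartner, Grosse and Martin [13] orders the levels when the Laplacian of the potential has one sign. For the Woods–Saxon potential the Laplacian changes sign near the surface.

In this study we solve the unapproximated equation, with error bounds that do not depend on the potential parameters. The reason for this uniformity is that the squared local momentum is log-concave in the Langer variable. We also prove the order of levels, by means of a convexity property of Milne's amplitude function.

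Section II sets up the equation. Section III gives the exact quantization condition and the number of levels (Theorem 1). Section IV gives the convergent solution (Theorem 2), and Section V the order of levels (Theorem 3). The results are discussed in Section VI and summarized in Section VII. Appendices A and B contain two auxiliary results.

## II. The $D$-dimensional Schrödinger equation with the Woods–Saxon potential

The potential is $V=-V_0/(1+e^{(r-R_0)/a})$, and $\mu$ is the reduced mass. We measure lengths in units of $a$ and energies in units of $\hbar^2/(2\mu a^2)$. For $D\ge2$ put

$$
\alpha=\frac{R_0}{a},\qquad g=\frac{2\mu a^2V_0}{\hbar^2},\qquad \nu=l+\frac D2-1,\qquad f(r)=\frac1{1+e^{r-\alpha}} .
$$

For $-g<E\le0$ write $k=\sqrt{g+E}$. The reduced radial equation is

$$
u''+\Big(P(r)-\frac{\nu^2-1/4}{r^2}\Big)u=0,\qquad P=E+gf,\tag{2.1}
$$

with $u\sim r^{\nu+1/2}$ at the origin. We denote by $E_{n,l}<0$ the level with $n$ radial nodes, and by $\mathcal N_l$ the number of levels with angular momentum $l$.

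The Langer substitution $r=e^t$, $u=\sqrt r\,y$ [14] gives

$$
\ddot y+Qy=0,\qquad Q=r^2P-\nu^2,\tag{2.2}
$$

where a dot means $d/dt$. If $Q\le0$ everywhere, there is no level at or below $E$. Otherwise the following holds.

**Lemma 1.** *The set $\{Q>0\}$ is an interval, and $(\ln Q)^{\cdot\cdot}<0$ on it. The function $Q$ increases up to a single maximum $t_0$ and decreases afterwards.*

*Proof.* We have $P=(k^2-|E|e^{r-\alpha})f$. Where $P>0$, both factors are nonincreasing and log-concave in $r$, and $f'<0$. Hence $F=r^2P$ satisfies

$$
(\ln F)^{\cdot\cdot}=r(\ln P)'+r^2(\ln P)''<0 .
$$

The function $F$ tends to zero at both ends of the interval $\{P>0\}$. Beyond that interval, $F=-r^2|P|$ decreases. Finally, where $Q=F-\nu^2>0$,

$$
(\ln Q)^{\cdot\cdot}=\frac FQ(\ln F)^{\cdot\cdot}-\frac{\nu^2\dot F^2}{FQ^2}<0 .\qquad\blacksquare
$$

Put $p=\sqrt Q$ on the allowed interval $\{Q>0\}$, and define

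$$
S(E)=\int p\,dt=\int_0^\infty\Big(E+gf(r)-\frac{\nu^2}{r^2}\Big)_+^{1/2}dr .\tag{2.3}
$$

This function is continuous, and it is strictly increasing wherever it is positive.

## III. Solution of the $D$-dimensional Schrödinger equation by the phase-integral method

After the reflection $t\to-t$, the half-line $t\ge t_0$ has the same properties as $t\le t_0$. We therefore describe one half-line $(-\infty,t_0]$ on which $Q$ increases. Let $t_*$ be its turning point, and set

$$
s=\int_{t_*}^tp\,dt',\qquad s_0=s(t_0),\qquad h=\frac{p_s}{p}.
$$

By Lemma 1, $p_s=\frac12(\ln Q)^{\cdot}$ decreases and vanishes at $s_0$. Also $p\to0$ as $s\to0$. Thus $p$ is a concave function of $s$, and

$$
0\le h\le\frac1s,\qquad h(s_0)=0,\qquad p(s)\ge\frac{s}{s_0}\,p(s_0).\tag{3.1}
$$

Let $y$ be the solution that decays at $-\infty$, normalized by $y(t_*)=1$. Then $\rho_*=\dot y(t_*)$ is positive.

One exceptional case must be included. If $\nu=0$, then $t_*=-\infty$ on the inner half-line, and also on the outer one when $E=0$. In that case $y$ is the solution with $y\to1$ and $\dot y\to0$, and we put $\rho_*=0$.

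Let $\theta$ be the continuous argument of $\dot y+ipy$, with $0<\theta<\pi$ for small $s$. Define $\delta=\theta(t_0)-s_0$. The two half-lines give two numbers $\delta_\pm$, and the sum of the two angles at $t_0$ is

$$
\Theta(E)=S(E)+\pi\Delta(E),\qquad \Delta=\frac{\delta_-+\delta_+}{\pi}.
$$

We use two standard facts of Sturm oscillation theory [15]:

1. The number of levels below $E$ is the integer $m$ with $m\pi<\Theta\le(m+1)\pi$. For $E<0$, equality holds exactly when $E=E_{m,l}$.
2. The position of $\Theta$ relative to the multiples of $\pi$ does not depend on the matching point or on the scale factor $p(t_0)$. It moves upward when $Q$ is increased.

The functions $v=\sqrt p\,y$ and $z=\dot y/\sqrt p$ satisfy $v_s=z+hv/2$ and $z_s=-v-hz/2$. Therefore

$$
v_{ss}+(1+\varepsilon)v=0,\qquad z_{ss}+\Big(1-\varepsilon-\frac{h^2}2\Big)z=0,\tag{3.2}
$$

where

$$
\varepsilon=-\frac{h_s}2-\frac{h^2}4=-\frac{p_{ss}}{2p}+\frac{h^2}4>0 .\tag{3.3}
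$$

The use of the sign of $\varepsilon$ in a Sturm comparison goes back to Makai [16]. It also underlies the lower limit of Ref. [12]. The equation for $z$ will supply the opposite inequality.

**Theorem 1.** *For all parameters, $0<\Delta<1$. The levels are exactly the negative roots of*

$$
\frac{S(E)}\pi+\Delta(E)=n+1 .\tag{3.4}
$$

*Moreover,*

$$
n<\frac{S(E_{n,l})}{\pi}<n+1,\qquad \Big|\,\mathcal N_l-\frac{S(0)}\pi\Big|<1 .\tag{3.5}
$$

*The constant $1$ in the last inequality cannot be lowered.*

*Proof.* We show that $0<\delta<\pi/2$. Let $\theta_1=\arg(v_s+iv)$ and $\theta_2=\arg(z-iz_s)$, with branches within $\pi$ of $\theta=\arg(z+iv)$. Since $h(s_0)=0$, the three angles agree at $s_0$. By (3.2),

$$
\partial_s\theta_1=1+\varepsilon\sin^2\theta_1,\qquad 
\partial_s\theta_2=1-\Big(\varepsilon+\frac{h^2}2\Big)\cos^2\theta_2 .
$$

So $\theta_1-s$ is strictly increasing and $\theta_2-s$ is strictly decreasing. As $\theta_1>0$ for small $s$, we get $\delta>0$.

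If $t_*$ is finite, then $z>0$, and hence $\theta_2<\pi/2$, for small $s$. If $t_*=-\infty$, then $0<-\dot y\le ps$ for small $s$, and

$$
\tan\theta_2=\frac{py}{\dot y}+\frac h2\le\frac{1/2-y}{s}\to-\infty ,
$$

so $\theta_2\to\pi/2$. In both cases $\delta<\pi/2$.

Equations (3.4) and (3.5) now follow from the first oscillation fact. For the last claim take $D=2$, $l=0$, $E=0$. The regular solution is concave and decreasing as long as it is positive, so it has a zero. Hence $\mathcal N_0\ge1$ for every $g>0$, while $S(0)\to0$ as $g\to0$. $\blacksquare$

The intervals defined by (3.5) for different $n$ are disjoint, so each level is isolated.

## IV. Solution of the $D$-dimensional Schrödinger equation by uniformly convergent expansions

We now construct $y$, and with it $\delta$, on each half-line. Fix an order $N\ge2$ and put

$$
\eta=\frac1{2^NN!}.
$$

**The forbidden region.** For $t\le t_*$ let $q=-Q$ and $\rho=\dot y/y$. Define $L(t)>0$ by $L\int_{t-L}^tq\,dt'=1$, and set

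$$
\rho_0=\frac1L,\qquad w_j=\exp\int^t\rho_j\,dt',\qquad 
\rho_{j+1}=\frac1{w_j^2}\int_{-\infty}^t(\rho_j^2+q)\,w_j^2\,dt' .\tag{4.1}
$$

Appendix A proves that

$$
0\le\rho_N-\rho\le2^{-2^N}\rho_N .\tag{4.2}
$$

This step is omitted when $t_*=-\infty$.

**The region next to the turning point.** For $0<s\le\min(1,s_0)$ we have

$$
y=\sum_{j\ge0}(-1)^jy_j,\qquad y_0=1+\rho_*(t-t_*),\qquad 
y_{j+1}=\int_{t_*}^t(t-t')\,Qy_j\,dt' ,\tag{4.3}
$$

with $y_0=1$ in the exceptional case. Since $p$ and $y_0$ are nondecreasing, induction gives, for $j\ge1$,

$$
0\le y_j\le y_0\frac{s^{2j}}{(2j)!},\qquad 0\le\dot y_j\le p\,y_0\frac{s^{2j-1}}{(2j-1)!}.\tag{4.4}
$$

**The oscillatory region.** If $s_0>1$, then for $1\le s\le s_0$ we use the Liouville–Green series [17] for (3.2):

$$
\begin{gathered}
v=\sum_{j\ge0}(-1)^jv_j,\qquad v_0=v(1)\cos(s-1)+v_s(1)\sin(s-1),\\
v_{j+1}=\int_1^s\sin(s-s')\,\varepsilon v_j\,ds' .
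\end{gathered}\tag{4.5}
$$

By (3.1) and (3.3),

$$
\int_1^{s_0}\varepsilon\,ds\le\frac{h(1)}2\le\frac12 ,\tag{4.6}
$$

however long the region is. With $B(s)=|(v_s,v)|$, it follows that

$$
|(\partial_sv_j,v_j)|\le \frac{B(1)}{2^jj!}.\tag{4.7}
$$

**The approximation of order $N$.** Use $\rho_N(t_*)$ in place of $\rho_*$, and keep the terms $j\le N$ in (4.3). Use the result as initial data in (4.5), and again keep $j\le N$. Let $\delta_N\in(-3\pi/4,5\pi/4]$ be the argument of the resulting vector at $t_0$, minus $s_0$, modulo $2\pi$. The two half-lines together define $\Delta_N(E)$.

**Theorem 2.** *The following hold for all $V_0,R_0,a,D,l$ and every $E\le0$ with $S(E)>0$.*

*(a) The approximation of order $N$ has relative error at most $7\eta$ in the vector $(\dot y,py)$ for $s\le1$, and in the vector $(v_s,v)$ for $s\ge1$.*

*(b) The quantization condition is approximated uniformly:*

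$$
|\Delta_N(E)-\Delta(E)|\le\frac7{2^NN!}.\tag{4.8}
$$

*(c) For $E<0$ and any $n$, put*

$$
\gamma=\frac{2\pi}{S(E)}\left(\Big|\frac{S(E)}\pi+\Delta_N(E)-n-1\Big|+7\eta\right).
$$

*The level $E_{n,l}$ exists if $(1+\gamma)^2k^2<g$. Whenever it exists,*

$$
\left|\sqrt{\frac{g+E_{n,l}}{g+E}}-1\right|\le\gamma .\tag{4.9}
$$

*Proof.* (a) First let $s\le1$, and put $A=|(\dot y,py)|$. As long as $y>0$, the integral equation behind (4.3) gives $y\le y_0$. It then gives $y\ge y_0-y_1\ge y_0/2$. So $y\ge y_0/2$ throughout this region, and $p\le py_0\le2A$.

Let $y^c$ be the solution with $\rho_*$ replaced by $0$. Then $\frac12\le y^c\le1$ and $|\dot y^c|\le p$, so its vector has norm at most $\sqrt2\,p\le3A$.

Replacing $\rho_*$ by $\rho_N(t_*)$ changes $y$ by $(\rho_N(t_*)/\rho_*-1)(y-y^c)$. For $N\ge2$ we have $2^{-2^N}\le\eta/2\le1/16$. By (4.2), the first factor is therefore at most $8\eta/15$. The vector changes by at most $\frac{32}{15}\eta A$.

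By (4.4) and $(2N+1)!\ge15/\eta$, truncating the series costs at most

$$
\frac{16}{15}\,py_0\sum_{m\ge2N+1}\frac1{m!}\le\frac{32}{15}\cdot\frac65\cdot\frac{\eta}{15}\,A<0.18\,\eta A .
$$

The relative error for $s\le1$ is thus below $2.4\eta$.

At $s=1$ we pass from $(z,v)$ to $(v_s,v)$. This is a shear with parameter $h/2\le\frac12$, whose condition number is below $1.65$. The initial data for (4.5) therefore have relative error below $4\eta\le\frac12$.

Every solution of the first equation in (3.2) satisfies $|\partial_s\ln B|\le\varepsilon/2$. By (4.6), its norm changes by a factor between $e^{-1/4}$ and $e^{1/4}$. The inherited relative error is then at most $4e^{1/2}\eta<6.6\eta$. By (4.7), truncation adds at most

$$
\frac32e^{1/4}\sum_{j>N}\frac1{2^jj!}\le\frac32e^{1/4}\cdot\frac4{21}\,\eta<0.4\,\eta .
$$

This proves (a).

(b) At $t_0$ we have $v_s=z$, so both vectors have argument $\theta$. Since $7\eta<1$, the error in this angle is at most $\arcsin7\eta\le7\pi\eta/2<\pi/2$. Because $0<\delta<\pi/2$, the branch chosen for $\delta_N$ is the correct one. Adding the two half-lines gives (4.8).

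(c) For $\tau>0$, let $Q_\tau=\tau^2Q$ where $Q>0$, and $Q_\tau=Q$ elsewhere. The data at $t_*$ do not depend on $\tau$. On one half-line let $\theta_\tau=\arg(\dot y+i\tau py)$ and $H=\dot y^2+\tau^2p^2y^2$. The equation gives

$$
\dot y\,\partial_\tau y-y\,\partial_\tau\dot y=2\tau\int_{t_*}^tp^2y^2dt',\qquad 
y\dot y=\rho_*+\int_{t_*}^t(\dot y^2-\tau^2p^2y^2)\,dt' .
$$

Consequently

$$
\partial_\tau\theta_\tau(t_0)=\frac{p(t_0)}{H(t_0)}\Big(\rho_*+\int_{t_*}^{t_0}H\,dt\Big).
$$

Since $\dot H=2\tau^2p\dot p\,y^2\le2H\dot p/p$, the ratio $H/p^2$ is nonincreasing. With (3.1) this yields

$$
\partial_\tau\theta_\tau(t_0)\ge\frac1{p(t_0)}\int_0^{s_0}p\,ds\ge\frac{s_0}2 .
$$

The sum of the two angles thus satisfies $\partial_\tau\Theta_\tau\ge S/2$. By (b), $|\Theta_1-(n+1)\pi|\le\gamma S/2$. Hence $\Theta_{1+\gamma}\ge(n+1)\pi$, and $\Theta_{1-\gamma}\le(n+1)\pi$ if $\gamma<1$.

Replacing $k$ by $\tau k$ in (2.2) turns $Q$ into $Q+(\tau^2-1)k^2r^2$. Since $Q\le k^2r^2$, this function is at least $Q_\tau$ for $\tau\ge1$, and at most $Q_\tau$ for $\tau\le1$. The two oscillation facts now give the existence statement and (4.9). If $\gamma\ge1$, the lower bound in (4.9) is trivial. If $(1+\gamma)^2k^2\ge g$, the upper bound is trivial. $\blacksquare$

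At a root of (3.4), the vectors from the two half-lines are parallel at $t_0$. Joining the two solutions there gives the eigenfunction $u=\sqrt r\,y$.

## V. Order of the energy levels by the amplitude method

A product of two solutions of $u''+Pu=0$ satisfies

$$
M'''+4PM'+2P'M=0 .\tag{5.1}
$$

Appendix B shows that (5.1) has a positive solution, a Milne amplitude [18], with

$$
M'>0,\qquad M''\ge fM',\qquad M'''\ge0,\qquad \tfrac12MM''-\tfrac14M'^2+PM^2=k^2 .\tag{5.2}
$$

This function replaces the sign of the Laplacian in the following theorem.

**Theorem 3.** *Let $\nu\ge\frac12$ and $\alpha\ge4$. Suppose that $E_{n+1,l}$ exists and that $g+E_{n+1,l}\le\frac94$. Then $E_{n,l+1}$ exists, and*

$$
E_{n,l+1}<E_{n+1,l}.\tag{5.3}
$$

*In particular, if $D\ge3$, $R_0\ge4a$ and $V_0\le9\hbar^2/(8\mu a^2)$, this holds for every existing level $E_{n+1,l}$.*

*Proof.* **Reduction to a degeneracy.** Let $e_1(\alpha)=E_{n+1,l}$. Let $e_2(\alpha)=E_{n,l+1}$ if that level exists, and $e_2(\alpha)=0$ otherwise. By the min-max principle, both functions are continuous and nonincreasing in $\alpha$.

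Rescale $r$ by $\alpha$ and let $\alpha\to\infty$. The potential $\alpha^2g(1-f)$ tends to $0$ inside the unit radius and to $\infty$ outside it. Hence

$$
\alpha^2(g+e_1)\to j_{\nu,n+2}^2,\qquad \alpha^2(g+e_2)\to j_{\nu+1,n+1}^2 ,
$$

where $j_{\nu,m}$ is the $m$-th positive zero of $J_\nu$. These zeros interlace, so $e_2<e_1$ for large $\alpha$.

If the theorem failed, we would have $e_1=e_2=E<0$ at the given or a larger value of $\alpha$. There $k^2\le\frac94$ still holds. We show that this is impossible.

**A Wronskian identity.** Let $u_1$ and $u_2$ be the two eigenfunctions, positive near the origin, with $n+1$ and $n$ nodes respectively. Put $\lambda=\nu+\frac12\ge1$. Their centrifugal coefficients are $\lambda^2-\lambda$ and $\lambda^2+\lambda$. Define

$$
Y=u_1u_2,\qquad Z=u_1'u_2',\qquad W=u_1u_2'-u_1'u_2,\qquad U=P-\frac{\lambda^2}{r^2}.
$$

Equation (2.1) gives

$$
W'=\frac{2\lambda Y}{r^2},\qquad Y''=2Z-2UY,\qquad Z'=-UY'-\frac{\lambda W}{r^2}.
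$$

Consider

$$
C=MZ-\tfrac12M'Y'+\big(\tfrac12M''+UM\big)Y+\lambda\Big(M'-\frac Mr\Big)W .
$$

It is $O(r^{2\lambda-1})$ at the origin. Differentiating and using (5.1), we find

$$
C(r)=\lambda\int_0^rW\Big(M''-\frac{M'}{r'}\Big)dr' .\tag{5.4}
$$

**The function $C$ is negative for large $r$.** Put $\xi_i=u_i'/u_i$ and $\omega=M'/(2M)>0$. The last relation in (5.2) gives

$$
\frac{C}{MY}=(\xi_1-\omega)(\xi_2-\omega)+\frac{k^2}{M^2}-\frac{\lambda^2}{r^2}+\lambda\Big(2\omega-\frac1r\Big)(\xi_2-\xi_1).
$$

Both $\xi_i$ tend to $-\sqrt{-E}$. For large $r$ the right side is therefore at least $(\omega+\frac12\sqrt{-E})^2-o(1)(1+\omega)$, which is positive. The node numbers differ by one, so $Y<0$ there. Hence $C<0$ for large $r$.

**The Wronskian is positive.** Let $\chi$ be the difference of the angles $\arg(u_1'+iu_1)$ and $\arg(u_2'+iu_2)$, both starting from $0$. Then $W$ has the sign of $\sin\chi$. By Sturm comparison, $\chi$ crosses multiples of $\pi$ only upward. It is positive near the origin and tends to $\pi$ at infinity.

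For large $r$ we have $W=-2\lambda\int_r^\infty Y\,dr'/r'^2>0$, so $\chi$ approaches $\pi$ from below. Thus $0<\chi<\pi$, and $W>0$ for all $r>0$.

**The function $C$ is positive for $r\ge2$.** Put $\beta=7/8$. Since $\alpha\ge4$, we have $f>\beta$ on $(0,2]$. By (5.2), on this interval

$$
M''-\frac{M'}r\ge\Big(\beta-\frac1r\Big)M' ,
$$

and $M'e^{-\beta r}$ increases. In particular, $rM''-M'$ is positive at $r=2$. Its derivative is $rM'''\ge0$, so the integrand of (5.4) is positive for $r\ge2$. It remains to show that $C(2)>0$.

With $x=3r/2$, the functions

$$
u_1^0=\sin x,\qquad u_2^0=\frac{\sin x}x-\cos x
$$

solve the same pair of equations with $P=\frac94$ and $\lambda=1$. They are positive on $(0,2]$. Since $P\le\frac94$ and $\lambda\ge1$, Sturm comparison shows that the ratios $u_i/u_i^0$ are positive and nondecreasing there.

The function $W_0=1-\sin^2x/x^2$ has derivative proportional to $u_1^0u_2^0/r^2$. So $W'/W_0'$ is nondecreasing, and hence so is $W/W_0$.

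Thus $\Omega=WM'e^{-\beta r}/W_0$ is positive and nondecreasing on $(0,2]$. The factor $\beta-1/r$ changes sign only at $r=1/\beta$. With $\sigma=\beta r$, so that $x=12\sigma/7$, we obtain

$$
C(2)\ge\lambda\,\Omega(1/\beta)\int_0^{7/4}W_0\Big(1-\frac1\sigma\Big)e^\sigma d\sigma .
$$

For $\sigma\le1$ use $W_0\le x^2/3=\frac{48}{49}\sigma^2$. For $\sigma\ge1$ use $W_0\ge1-x^{-2}\ge\frac{95}{144}$ and $1-1/\sigma\ge\frac47(\sigma-1)$. The integral is at least

$$
\frac{95}{144}\cdot\frac47\Big(e-\frac{e^{7/4}}4\Big)-\frac{48}{49}(3-e)>0.48-0.28>0 .
$$

So $C>0$ for all $r\ge2$, which contradicts $C<0$ for large $r$. $\blacksquare$

## VI. Results and Discussion

Equation (3.4) replaces the approximate energy formula of Ref. [6]. The bound (4.8) is below $1.6\times10^{-4}$ for $N=6$ and below $1.9\times10^{-9}$ for $N=10$. It holds equally for deep levels, weakly bound levels and large angular momenta.

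Suppose that $n\ge1$ and that $E$ solves the truncated condition $S/\pi+\Delta_N=n+1$. Then $S(E)\ge(n-7\eta)\pi$, and (4.9) becomes

$$
\left|\sqrt{\frac{g+E_{n,l}}{g+E}}-1\right|\le\frac{14\eta}{n-7\eta}.
$$

This bound contains no parameter of the potential. For $n=0$ the right side is $14\pi\eta/S(E)$.

The conditions for the existence of levels are replaced by (3.5). The level $E_{n,l}$ exists if $S(0)\ge(n+1)\pi$, and it does not exist if $S(0)\le n\pi$. Elementary estimates follow from $\sqrt{(A^2-B^2)_+}\ge A-B$ for $A,B\ge0$. For any $0<r_1<r_2$,

$$
2\sqrt g\,\Big[\operatorname{arsinh}e^{(\alpha-r)/2}\Big]_{r=r_2}^{r=r_1}-\nu\ln\frac{r_2}{r_1}\;\le\; S(0)\;\le\;2\sqrt g\,\operatorname{arsinh}e^{\alpha/2}.\tag{6.1}
$$

As an illustration, take the $^{56}$Fe parameters of Ref. [6]: $V_0=47.78$ MeV, $R_0=4.9162$ fm, $a=0.65$ fm and $\mu=0.990814$ u. Then $g\approx0.957$ and $\alpha\approx7.56$. For $D=3$ and $l=0$, the choice $r_1=\frac12$, $r_2=14$ in (6.1) gives $6.5<S(0)<8.8$. There are therefore two or three $s$ levels, whereas Ref. [6] finds none.

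The formula of Ref. [6] also gives $E_{0,1}=-42.90$ MeV. This lies below the minimum of the effective potential listed in the same table, $-40.71$ MeV, so it cannot be an eigenvalue.

For this diffuseness and mass, Theorem 3 covers all depths up to $112$ MeV and all radii from $2.6$ fm. It gives $1p<2s$, $1d<2p$, $2p<3s$ and so on, whenever the upper level is bound.

The solution of Section IV is a convergent expansion in iterated integrals and is not a finite closed formula. Theorems 1 and 2 have no restriction on the parameters. The restrictions in Theorem 3 come from the estimate on $(0,2]$, and we do not claim that they are necessary.

## VII. Conclusion

The bound-state problem for the $D$-dimensional Woods–Saxon potential has been solved without the Pekeris approximation. The quantization condition and the wave functions are given by expansions that converge factorially, at a rate independent of the potential parameters and the quantum numbers. One integral isolates each level and counts the levels of each partial wave with an error below one. The shell-model order $E_{n,l+1}<E_{n+1,l}$ has been proved for the usual nuclear parameters, although the Laplacian of the potential changes sign.

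## APPENDIX A. Quasilinearization method

The iteration (4.1) is Newton's method for the Riccati equation $\dot\rho=q-\rho^2$. It was applied to bound states in Ref. [19]. The starting value is an average of Otelbaev's type; compare Ref. [20].

The number $\rho(t)$ is the minimum of $\int_{-\infty}^t(\dot\varphi^2+q\varphi^2)\,dt'$ under the condition $\varphi(t)=1$. The minimum is attained at $\varphi=y/y(t)$.

Take the trial function that rises linearly from $0$ to $1$ on $[t-L,t]$. Since $q$ is nonincreasing, Chebyshev's integral inequality gives $\rho\le4/(3L)$. Conversely, $y$ is increasing, so with $c=y(t-L)/y(t)$ we have

$$
\rho\ge\frac{(1-c)^2}L+\frac{c^2}L\ge\frac1{2L}.
$$

Therefore $|\rho_0-\rho|\le\rho_0/2$.

Suppose that $|\rho_j-\rho|\le\epsilon\rho_j$ with $\epsilon\le\frac12$. Then $\rho_j\ge2\rho/3$, so $\rho w_j^2=O(\dot y\,y^{1/3})\to0$ at $-\infty$. We integrate the identity

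$$
(\rho w_j^2)^{\cdot}=\big[q+\rho_j^2-(\rho_j-\rho)^2\big]w_j^2 .
$$

The bracket is at least $q+\frac34\rho_j^2$, so the integral in (4.1) converges. The result is

$$
0\le\rho_{j+1}-\rho=\frac1{w_j^2}\int_{-\infty}^t(\rho_j-\rho)^2w_j^2\,dt'\le\epsilon^2\rho_{j+1}.
$$

Induction gives (4.2).

## APPENDIX B. Convexity of the Milne amplitude

Monotonicity properties of this kind are classical for $J_\nu^2+Y_\nu^2$ [21]. For the Woods–Saxon potential we obtain them from a recurrence.

Put $\zeta=1-f$, so that $\zeta'=\zeta(1-\zeta)$ and $P=k^2-g\zeta$. In the variable $\zeta$, equation (5.1) has only the singular points $0$, $1$ and $\infty$. Its exponents at $0$ are $0$ and $\pm2ik$. It therefore has a solution $M=\sum m_j\zeta^j$ with $m_0=1$, convergent for $|\zeta|<1$.

Write $M'=\sum d_j\zeta^j$ and $M''=\sum b_j\zeta^j$. Then $d_0=b_0=0$, and

$$
d_j=jm_j-(j-1)m_{j-1},\qquad b_j=jd_j-(j-1)d_{j-1}.\tag{B.1}
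$$

Equation (5.1) reads

$$
jb_j=2g(2j-1)m_{j-1}-4k^2jm_j .\tag{B.2}
$$

Eliminating $m_j$ gives

$$
\Big(j+\frac{4k^2}j\Big)b_j=2g(2j-1)m_{j-1}-4k^2(j-1)\Big(m_{j-1}+\frac{d_{j-1}}j\Big).\tag{B.3}
$$

We claim that all $b_j\ge0$. First, $b_1=2g/(1+4k^2)>0$. Let $j\ge2$, and suppose that $b_1,\dots,b_{j-1}\ge0$. By (B.1), $d_i>0$ and $m_i>0$ for $1\le i<j$.

Put $c=k^2/g\in(0,1]$. Equation (B.2) at index $j-1$ gives $m_{j-2}\ge2c(j-1)m_{j-1}/(2j-3)$. Hence

$$
d_{j-1}\le(j-1)\,m_{j-1}\Big(1-\frac{2c(j-2)}{2j-3}\Big).
$$

The right side of (B.3) is therefore at least $2g\,m_{j-1}\psi(c)$, where

$$
\psi(c)=2j-1-2c(j-1)-\frac{2c(j-1)^2}j\Big(1-\frac{2c(j-2)}{2j-3}\Big).
$$

For $c\le1$ we have $\psi'(c)\le-2(j-1)+2(j-1)^2/j<0$. Also

$$
\psi(1)=\frac{j-2}{j(2j-3)}\ge0 .
$$

So $b_j\ge0$, which proves the claim.

It follows that $M>0$, $M'>0$ and $M'''=(1-\zeta)\sum jb_j\zeta^j\ge0$. Moreover $M'/\zeta$ is increasing, which means $M''/M'\ge\zeta'/\zeta=f$. Finally, $\frac12MM''-\frac14M'^2+PM^2$ is constant by (5.1), and it tends to $k^2$ as $\zeta\to0$. This proves (5.2).

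## References

1. R. D. Woods and D. S. Saxon, Phys. Rev. **95**, 577 (1954).
2. S. Flügge, *Practical Quantum Mechanics* (Springer, 1971).
3. C. L. Pekeris, Phys. Rev. **45**, 98 (1934).
4. V. H. Badalov, H. I. Ahmadov and A. I. Ahmadov, arXiv:0905.2731.
5. S. M. Ikhdair and R. Sever, Int. J. Mod. Phys. A **25**, 3941 (2010).
6. V. H. Badalov, arXiv:1801.06441.
7. O. Bayrak and E. Aciksoz, Phys. Scr. **90**, 015302 (2015).
8. D. R. Yafaev, arXiv:1009.1378.
9. J. Dong, P. D. Miller and G. Young, arXiv:2505.05342.
10. N. Filonov, M. Levitin, I. Polterovich and D. A. Sher, SIAM J. Math. Anal. **56** (2024).
11. F. Brau and F. Calogero, arXiv:math-ph/0210046 and arXiv:math-ph/0401020.
12. F. Brau and F. Calogero, arXiv:math-ph/0402022.
13. B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B **146**, 363 (1984).
14. R. E. Langer, Phys. Rev. **51**, 669 (1937).
15. J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Lecture Notes in Mathematics 1258 (Springer, 1987).
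16. E. Makai, Acta Math. Acad. Sci. Hungar. **3**, 165 (1952).
17. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6.
18. W. E. Milne, Phys. Rev. **35**, 863 (1930).
19. R. Krivec and V. B. Mandelzweig, arXiv:math-ph/0410016.
20. N. Chernyavskaya and L. Shuster, Proc. Amer. Math. Soc. **127**, 1413 (1999).
21. P. Hartman, Amer. J. Math. **83**, 154 (1961).
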